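\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\XX{\mathcal{X}}
\def\e{{\bf e}}
\def\eps{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\begin{document}
\title{A short martingale proof of the strong law of large numbers\\
for branching Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bansaye's strong law of large numbers for branching
Markov chains in varying environment, with traits in a general measurable space.
The error is a sum of martingale increments, one for each birth of a family, and
a variance inequality for a single generation telescopes to the required bound.
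No auxiliary chain, common ancestor or eigenvector is needed. The same
decomposition reduces Bansaye's second strong law, which assumes only a first
moment, to Kolmogorov's classical argument. It also gives versions with infinite
variance or with no rate of ergodicity.
\end{abstract}
\begin{key} Branching Markov chains, Law of large numbers, Martingales,
Varying environment.
\end{key}
\begin{ams} 60J80, 60F15, 60G42
\end{ams}

\section{Introduction}

In a branching Markov chain, each individual $w$ carries a trait $X(w)$ in a
measurable space $\XX$ and has a finite number $N(w)$ of children
$w1,\ldots,wN(w)$. We call the number of these children, together with their
traits, the \emph{family} of $w$. An environment $\e$ and a shift $T$ on
environments are given. If $w$ lives in generation $|w|=i$, the law of its family
depends on $T^i\e$ and, measurably, on $X(w)$. Given the history $\F_i$ of
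generations $0,\ldots,i$, the families of the individuals of generation $i$ are
independent. Within a family, any dependence is allowed. The object of study is
$$Z_n=\sum_{|u|=n}\delta_{X(u)},\qquad Z_n(g)=\sum_{|u|=n}g(X(u)).$$

Bansaye \cite{B13} showed that the trait distribution in $Z_n$ becomes
deterministic when the normalized mean semigroup forgets its starting point.
Theorem~4 of that paper, which is called there the main result, gives almost sure
convergence under a second moment assumption. Its proof follows the method of
Guyon \cite{G07}. Pairs of individuals of generation $n$ are sorted by their most
recent common ancestor, and the two subtrees are evaluated by a many-to-one
formula. Theorem~2 of \cite{B13} is a companion strong law under a first moment
assumption. It has a separate proof, which follows Athreya and Kang \cite{AK98}
and rests on inequalities of Kurtz \cite{K72}.

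We know of no other proof of these two theorems in their generality. Common
ancestors are also used by Marguet \cite{M19} in continuous time and by Weibel
\cite{W24} on trees of arbitrary shape. Jones \cite{J97} treats finitely many
types in varying environment. In a fixed environment, and given eigenelements of
the mean operator, strong laws under $L\log L$ conditions are due to Asmussen and
Hering \cite{AH76} and to Bansaye, Berah and Cloez \cite{BBC25}.

The last paper is the closest to ours in method. Its Section~2.2 expands
$Z_n(g)$ into martingale increments along the mean semigroup, a device which is
also standard for particle systems \cite{D04}. Our point is that, with a finite
horizon, this expansion needs no eigenelements and is enough for both strong laws
of \cite{B13}.

Section~\ref{sdec} sets up the expansion. Section~\ref{sL2} proves the main
theorem from one inequality between consecutive generations. Section~\ref{sL1}
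proves the companion theorem in a stronger form, and Section~\ref{sapp} gives
some further consequences. The results of \cite{B13} on the growth rate and on
local densities are not considered.

Throughout, the process starts from one individual with trait $x$, we write $\P$
and $\E$ for $\P_{\e,\delta_x}$ and $\E_{\e,\delta_x}$, and functions are
measurable. Sums over $a$ or $b$ run over the children of $w$. Statements of
\cite{B13} are numbered as in its arXiv version.

\section{Law of large numbers}

\subsection{The mean semigroup and the martingale decomposition}\label{sdec}

For $0\le i\le n$, let
$$M_{i,n}g(y)=\E_{T^i\e,\delta_y}\big(Z_{n-i}(g)\big),\qquad
h_{i,n}=M_{i,n}1,\qquad m_n=h_{0,n}(x)=\E Z_n(\XX).$$
The branching property gives $M_{i-1,n}=M_{i-1,i}M_{i,n}$. The hypotheses of
\cite{B13} concern the product $Q_{i,n}$ of the Markov kernels
$h_{j,n}(y)^{-1}M_{j,j+1}(y,dz)\,h_{j+1,n}(z)$, $i\le j<n$. This presupposes
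$0<h_{j,n}<\infty$, which we assume too. The inner factors cancel, so
$Q_{i,n}g=M_{i,n}g/h_{i,n}$, and the reader may take this as the
definition.\footnote{In Theorems 2 and 4 of \cite{B13}, this kernel is written
with the argument $T^i\e$, the environment at its starting time. As in the proofs
given there, it runs from generation $i$ to generation $n$.}

Fix a bounded function $f$, maps $f_n:\XX\to\XX$ and probability measures $\mu_n$
on $\XX$. Put
$$g_n=f\circ f_n-\mu_n(f),\qquad
\eps_{i,n}=\sup_{y\in\XX}\big|Q_{i,n}(f\circ f_n)(y)-\mu_n(f)\big|,\qquad
c=2\|f\|_\infty .$$
A supremum over initial laws would give the same $\eps_{i,n}$. All that we use
about these quantities is
\begin{equation}\label{erg}
|g_n|\le c,\qquad |M_{i,n}g_n|\le \eps_{i,n}\,h_{i,n}.
\end{equation}

Let $\psi$ be a function with $M_{i-1,i}|\psi|<\infty$. For $|w|=i-1$, set
$\eta_w(\psi)=\sum_a\psi(X(wa))$. Given $\F_{i-1}$, these variables are
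independent, with means $M_{i-1,i}\psi(X(w))$. Hence
\begin{equation}\label{incr}
\Delta_i(\psi):=Z_i(\psi)-Z_{i-1}(M_{i-1,i}\psi)
=\sum_{|w|=i-1}\Big(\eta_w(\psi)-\E\big(\eta_w(\psi)\,|\,\F_{i-1}\big)\Big).
\end{equation}
For bounded $g$ and $k\le n$, these martingale increments add up to
\begin{equation}\label{dec}
Z_n(g)-Z_k(M_{k,n}g)=\sum_{i=k+1}^n\Delta_i(M_{i,n}g).
\end{equation}

\subsection{The strong law under a second moment assumption}\label{sL2}

For $i\ge1$, define
$$V_i(y,z)=\sup_{n\ge i}\frac{h_{i,n}(y)\,h_{i,n}(z)}{m_n^2},\qquad
v_i=\E\sum_{|w|=i-1}\ \sum_{a\ne b}V_i\big(X(wa),X(wb)\big).$$

\begin{Thm}[{\cite[Theorem 4]{B13}}]\label{main}
Assume that
\begin{equation}\label{H1}
\sum_{n\ge0}\frac1{m_n}<\infty,\qquad \sum_{i\ge1}v_i<\infty,
\end{equation}
and that
\begin{equation}\label{H2}
H:=\sup_{i\ge0}\sum_{n\ge i}\eps_{i,n}^2<\infty.
\end{equation}
Then $Z_n(\XX)/m_n$ is bounded in $L^2$ and
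$$\frac{Z_n(f\circ f_n)-\mu_n(f)Z_n(\XX)}{m_n}=\frac{Z_n(g_n)}{m_n}
\stackrel{n\to\infty}{\longrightarrow}0\qquad\text{a.s.}$$
\end{Thm}

The sum defining $v_i$ is printed in \cite{B13} without the restriction $a\ne b$.
The restriction can only weaken the assumption, so both readings are covered.

The following lemma is a scalar form of the classical covariance recursion for
finitely many types \cite[Chapter II]{H63}. The theorem only uses the case $k=0$.

\begin{Lem}\label{var}
Let $g$ be bounded and $0\le k\le n$. Put $\varphi_i=M_{i,n}g/m_n$ and
$$s_{i,n}(g)=\E\sum_{|w|=i-1}\ \sum_{a\ne b}
\big|\varphi_i(X(wa))\,\varphi_i(X(wb))\big|.$$
Then
$$\E Z_k(\varphi_k^2)+\E\big[(Z_n(\varphi_n)-Z_k(\varphi_k))^2\big]
\le\frac{\|g\|_\infty^2}{m_n}+\sum_{i=k+1}^n s_{i,n}(g).$$
For $k=0$, the left hand side equals $\E[Z_n(g)^2]/m_n^2$.
\end{Lem}

\begin{proof}
Let $q_i=\E Z_i(\varphi_i^2)$. Given $\F_{i-1}$, the variances in \eqref{incr}
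add, and $\eta_w(\varphi_i)$ has mean $\varphi_{i-1}(X(w))$. A squared mean plus
a variance is a second moment, so
\begin{equation}\label{step}
q_{i-1}+\E\big[\Delta_i(\varphi_i)^2\big]
=\E\sum_{|w|=i-1}\eta_w(\varphi_i)^2\ \le\ q_i+s_{i,n}(g),
\end{equation}
where the inequality comes from expanding the square. All terms lie in
$[0,\infty]$. Applying \eqref{step} for $i=k+1,\ldots,n$ in turn, we get
$$q_k+\sum_{i=k+1}^n\E\big[\Delta_i(\varphi_i)^2\big]
\le q_n+\sum_{i=k+1}^n s_{i,n}(g),$$
and $q_n\le\|g\|_\infty^2/m_n$. We may suppose that the right hand side is
finite. The martingale increments in \eqref{dec} are then in $L^2$, hence
orthogonal, and the bound follows. For $k=0$, the two terms on the left are the
squared mean and the variance of $Z_n(g)/m_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $s_{i,n}(1)\le v_i$, which gives the $L^2$ bound. By \eqref{erg}, we also
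have $s_{i,n}(g_n)\le v_i\eps_{i,n}^2$. Thus
$$\E\sum_{n\ge0}\Big(\frac{Z_n(g_n)}{m_n}\Big)^2
\le\sum_{n\ge0}\Big(\frac{c^2}{m_n}+\sum_{i=1}^n v_i\eps_{i,n}^2\Big)
\le c^2\sum_{n\ge0}\frac1{m_n}+H\sum_{i\ge1}v_i<\infty .$$
The series on the left converges a.s., so its terms tend to $0$.
\end{proof}

This last summation is the one of \cite{G07,B13}, and the saving lies in what
precedes it. The line \eqref{step} replaces the many-to-one formulas (Lemmas~1
and~2 of \cite{B13}), the expansion over common ancestors and pairs of subtrees,
and the separate $L^2$ estimate (Lemma~5 there). It involves only a mother and
her children, and no signed series has to be rearranged.

\subsection{The strong law under a first moment assumption}\label{sL1}

Let $S_n=Z_0(\XX)+\cdots+Z_n(\XX)$. We replace \eqref{H2} by
\begin{equation}\label{H3}
\inf_{p\ge1}\ \limsup_{n\to\infty}\ \eps_{n-p,n}=0,
\end{equation}
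which holds in particular if $\eps_{i,n}\to0$ uniformly as $n-i\to\infty$.

\begin{Thm}\label{first}
Assume \eqref{H3}. Assume also that the number of children is stochastically
dominated, for all traits and generations, by one integrable variable $L\ge0$.
Then $Z_n(g_n)/S_n\to0$ a.s. In particular,
$$\frac{Z_n(f\circ f_n)}{Z_n(\XX)}-\mu_n(f)
\stackrel{n\to\infty}{\longrightarrow}0$$
a.s. on the event
$\mathcal T=\{Z_n(\XX)>0\text{ for all }n,\
\liminf_n Z_{n+1}(\XX)/Z_n(\XX)>1\}$.
\end{Thm}

The second assertion is Theorem~2 of \cite{B13}. The first one requires no growth
of the population. The proof works unchanged for any finite initial population.

Two remarks shorten the argument. Reading the individuals one at a time turns the
triangular arrays of \cite{AK98,B13} into a single martingale. Such enumerations
are classical; see \cite{KKM26} for a recent use in a central limit theorem. We
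then look back $p$ generations, as in \cite{AK98,B13}, but with the test
functions $\pm g_n-\delta$. The contribution of generation $n-p$ is then
non-positive and need not be estimated.

We first recall Kolmogorov's strong law in its conditional form (compare
\cite[Theorem 2.19]{HH80}), with the usual proof.

\begin{Lem}\label{kol}
Let $(\xi_j)_{j\ge1}$ be adapted to a filtration $(\G_j)_{j\ge0}$. Suppose that
$\P(|\xi_j|>t\,|\,\G_{j-1})\le\P(L>t)$ for all $j$ and $t$, where $L\geq 0$ is
integrable. Then
$$R_J:=\sum_{j\le J}\big(\xi_j-\E(\xi_j\,|\,\G_{j-1})\big)=o(J)\qquad\text{a.s.}$$
\end{Lem}

\begin{proof}
Let $\xi'_j$ be the point of $[-j,j]$ nearest to $\xi_j$. As
$\sum_j\P(L>j)<\infty$, a.s. $\xi_j'=\xi_j$ for large $j$. Moreover
$\E(|\xi_j-\xi_j'|\,|\,\G_{j-1})\le\E(L-j)_+\to0$. So it is enough to treat
$(\xi'_j)$. Now
$$\sum_{j\ge1}\E\big[(\xi'_j/j)^2\big]
\le\E\int_0^\infty\min(1,L^2/t^2)\,dt=2\,\E L .$$
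The martingale $\sum_j(\xi_j'-\E(\xi_j'\,|\,\G_{j-1}))/j$ is thus bounded in
$L^2$ and converges a.s. Kronecker's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
We claim that for every deterministic, uniformly bounded sequence of functions
$(\psi_n)$,
\begin{equation}\label{small}
\Delta_n(\psi_n)=o(S_n)\qquad\text{a.s.}
\end{equation}
We may take $|\psi_n|\le1$. List the individuals as $w_1,w_2,\ldots$, by
generation and then lexicographically, and let $\G_j$ be generated by the initial
state and the families of $w_1,\ldots,w_j$. Mothers precede their children, so
$\G_{j-1}$ determines whether $w_j$ exists, its label and its trait. Given
$\G_{j-1}$, the family of $w_j$ has its prescribed law. Lemma~\ref{kol} therefore
applies to $\xi_j=\eta_{w_j}(\psi_{|w_j|+1})$, with $\xi_j=0$ if $w_j$ does not
exist. By \eqref{incr}, $\Delta_n(\psi_n)=R_{S_{n-1}}-R_{S_{n-2}}$ for $n\ge2$.
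This is $o(S_n)$ on survival and eventually zero on extinction, which proves
\eqref{small}.

Let $\delta>0$ and choose $p$ such that $\eps_{n-p,n}\le\delta$ for large $n$.
Fix a sign and put $G_n=\pm g_n-\delta$. For large $n$, \eqref{erg} gives
$M_{n-p,n}G_n\le0$, so that \eqref{dec} yields
\begin{equation}\label{sign}
\pm Z_n(g_n)-\delta Z_n(\XX)=Z_n(G_n)
\le\sum_{r=0}^{p-1}\Delta_{n-r}(M_{n-r,n}G_n).
\end{equation}
Since $|M_{n-r,n}G_n|\le(c+\delta)(\E L)^r$, each of the $p$ terms on the right
is $o(S_n)$ by \eqref{small}. Hence $\limsup_n|Z_n(g_n)|/S_n\le\delta$ a.s., and
we let $\delta\to0$ along a sequence.

Finally, on $\mathcal T$ there are random $n_0$ and $l>1$ such that
$Z_k(\XX)\le l^{k-n}Z_n(\XX)$ for $n_0\le k\le n$. So $S_n=O(Z_n(\XX))$ on this
event.
\end{proof}

\subsection{Applications}\label{sapp}

\subsubsection{Without a rate of ergodicity}

For proportions, the summability in \eqref{H2} can be replaced by \eqref{H3}.

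\begin{Cor}
Under \eqref{H1} and \eqref{H3}, $Z_n(g_n)/(m_n+Z_n(\XX))\to0$ a.s. In
particular, $Z_n(f\circ f_n)/Z_n(\XX)-\mu_n(f)\to0$ a.s. on
$\{\liminf_n Z_n(\XX)/m_n>0\}$.
\end{Cor}

\begin{proof}
Inequality \eqref{sign} uses only \eqref{H3}. By Lemma~\ref{var} with $k=n-p$,
its right hand side divided by $m_n$ has second moment at most
$(c+\delta)^2(m_n^{-1}+v_{n-p+1}+\cdots+v_n)$. This is summable in $n$. So for
each $\delta>0$, a.s. $|Z_n(g_n)|\le\delta Z_n(\XX)+o(m_n)$.
\end{proof}

\subsubsection{With infinite variance}

Since \eqref{dec} does not count pairs, it also applies below the second moment.

\begin{Cor}
Let $1<r\le2$ and
$$v_i^{(r)}=\sup_{n\ge i}\ \E\sum_{|w|=i-1}
\Big(\sum_a\frac{h_{i,n}(X(wa))}{m_n}\Big)^r.$$
If $\sum_{i\ge1}v_i^{(r)}<\infty$ and
$\sup_{i\ge0}\sum_{n\ge i}\eps_{i,n}^r<\infty$, then $Z_n(g_n)/m_n\to0$ a.s.
\end{Cor}

On a Galton--Watson tree with mean $m>1$, we have
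$v_i^{(r)}=m^{i-1-ir}\,\E(N^r)$, so the first assumption is just
$\E(N^r)<\infty$.

\begin{proof}
Martingale differences $d_j$ satisfy $\E|\sum_j d_j|^r\le2\sum_j\E|d_j|^r$ for
$1\le r\le2$ \cite{BE65}. Apply this to \eqref{dec}, and then conditionally to
\eqref{incr}. Centering costs a factor of at most $2^r\le4$, so
$$\E\Big|\frac{Z_n(g_n)-M_{0,n}g_n(x)}{m_n}\Big|^r
\le16\sum_{i=1}^n v_i^{(r)}\eps_{i,n}^r .$$
This is summable in $n$, and $|M_{0,n}g_n(x)|/m_n\le\eps_{0,n}\to0$.
\end{proof}

\subsubsection{Comments on the weak law}

Theorem~3 of \cite{B13} states that $Z_n(g_n)/m_n\to0$ in $L^2$ under either of
two sets of assumptions. These involve
$$\pi_{k,n}:=m_n^{-2}\,\E\#\{(u,u'):|u|=|u'|=n,\ |u\wedge u'|\ge k\}
=\frac1{m_n}+\sum_{i=k+1}^n s_{i,n}(1),$$
where $u\wedge u'$ is the most recent common ancestor and the equality is the
branching property. Lemma~\ref{var} gives, for every $k\le n$,
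\begin{equation}\label{weak}
\E[Z_n(g_n)^2]/m_n^2\le c^2\pi_{k,n}+\sum_{i=1}^k s_{i,n}(g_n).
\end{equation}
Only one horizon $n$ appears here, so $\e$ may depend on $n$. So may $f$, which
gives uniformity over bounded sets of functions on which the assumptions hold
uniformly.

In case (b) of that theorem, $\pi_{0,n}$ is bounded, $\pi_{n-K,n}\to0$ for each
$K$, and $\eps_{k_n,n}\to0$ whenever $n-k_n\to\infty$. Let $n-k_n\to\infty$ so
slowly that $\pi_{k_n,n}\to0$. For $k=k_n$, the sum in \eqref{weak} is at most
$\pi_{0,n}\max_{i\le k_n}\eps_{i,n}^2\to0$, and this case follows.

In case (a), $\lim_k\limsup_n\pi_{k,n}=0$ and $Q_{i,n}g_n\to0$ pointwise for each
$i$. We obtain this case for a fixed environment, with the domination assumption
taken in the form $v_i<\infty$ for each $i$. Indeed $s_{i,n}(g_n)\to0$ by
dominated convergence, and \eqref{weak} concludes.

The statement of (a) in \cite{B13} allows environments $\e_n$ depending on $n$,
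but some restriction is needed. Take a binary tree, $\XX=\mathbb Z$, $x=0$,
$f=\mathrm{sign}$, $f_n=\mathrm{id}$ and $\mu_n=\delta_0$. In the constant
environment $\e_n$, a mother with trait $\pm n$ transmits it, and any other
mother gives her two children one common trait, uniform on $\{-n,n\}$. Then
$\pi_{k,n}=h_{k,n}/m_n=2^{-k}$, and
$\lambda Q_{i,n}f=\lambda\{n\}-\lambda\{-n\}\to0$ for each $i$ and each initial
law $\lambda$. Yet $|Z_n(f)|=m_n$ for all $n\ge1$. Theorems~\ref{main}
and~\ref{first}, which concern a single $\e$, are not affected.

\end{document}
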